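\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\RH}{\mathcal{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\e}{\mathrm{e}}

\title{A short proof that matroids and sparse paving matroids are logarithmically equinumerous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number $m_n$ of matroids on $n$ elements is conjectured to be asymptotic to the number $s_n$ of sparse paving matroids. Pendavingh and van der Pol proved the logarithmic version, $\log m_n=(1+o(1))\log s_n$, using the container method. We give a short, elementary proof, which yields the slightly sharper estimate
$$\log m_n=\left(1+O\left(\frac{\log n}{n}\right)\right)\log s_n.$$
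The proof shows that a matroid is determined by one stable set of a Johnson graph, together with the short circuits and the hyperplanes with many bases of the matroid and of its dual.
\end{abstract}

\maketitle

\section{Introduction}

A matroid of rank $r$ is \emph{paving} if it has no circuit with fewer than $r$ elements, and \emph{sparse paving} if its dual is paving as well. Write $m_n$ and $s_n$ for the numbers of matroids and of sparse paving matroids on $\{1,\ldots,n\}$. A prediction of Crapo and Rota~\cite{CR70}, made precise by Mayhew, Newman, Welsh and Whittle~\cite{MNWW11}, amounts to
\begin{equation}\label{eq:conj}
\lim_{n\to\infty}s_n/m_n=1.
\end{equation}

The known bounds on these numbers are expressed in terms of $N:=\binom{n}{\lfloor n/2\rfloor}$. A construction of Graham and Sloane~\cite{GS80} gives $\log s_n\ge N/n$, and Bansal, Pendavingh and van der Pol~\cite{BPvdP15} showed that $\log m_n\le(2+o(1))N/n$. Despite the factor $2$ between these bounds, Pendavingh and van der Pol~\cite{PvdP15} were able to prove that
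\begin{equation}\label{eq:main}
\log m_n=(1+o(1))\log s_n\qquad\text{as }n\to\infty.
\end{equation}
In this paper we give a simpler proof of~\eqref{eq:main}. It also improves the $o(1)$ term from the $O(\log^2 n/n)$ obtained in~\cite{PvdP15} to $O(\log n/n)$.

The general plan comes from~\cite{PvdP15}. Stable sets in the Johnson graph give sparse paving matroids, so it is enough to describe every matroid by a stable set and $o(N/n)$ further bits. In~\cite{PvdP15}, and in its refinement~\cite{PvdP18}, those bits are produced by the container algorithm of Kleitman and Winston~\cite{KW82}, whose analysis uses the smallest eigenvalue of the Johnson graph. The algorithm records flats around selected non-bases, as in~\cite{BPvdP15}, until the undecided vertices induce a graph of small degree. A maximal stable set of certain remaining non-bases completes the description. Decoding requires that there are no loops or coloops, and these are excluded by a theorem from~\cite{MNWW11}.

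We keep the maximal stable set and replace the rest by one observation. If two non-bases are adjacent, then, up to duality, their union lies in a hyperplane. Either this union contains a circuit with at most $n/4$ elements, or the hyperplane has at least $n^2/32$ bases. A matroid has exponentially fewer than $N$ circuits of the first kind and only $O(N/n^2)$ hyperplanes of the second kind, so we can afford to list them all. No algorithm or eigenvalue is needed, and loops and coloops need no separate treatment. Accounting for large hyperplanes through the $(r-1)$-sets they contain is a familiar device for paving matroids~\cite{PvdP17,HPvdP22,KSS23}. Here it is the list of short circuits that makes the device work for arbitrary matroids.

Section 2 contains the preliminaries, and Section 3 the encoding and the count. The proof of~\eqref{eq:main} assumes only textbook matroid theory. Section 4 mentions two remaining problems.

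\section{Preliminaries}

Throughout, $E=\{1,\ldots,n\}$ and $\overline X:=E\setminus X$. We write $\log$ for the logarithm to base $2$.

\subsection{Matroids}
For standard notions we refer to Oxley~\cite{Oxl11}. Let $\MM_{n,r}$ be the set of matroids of rank $r$ on $E$, let $m_{n,r}:=|\MM_{n,r}|$, and let $s_{n,r}$ count the sparse paving matroids in $\MM_{n,r}$. A \emph{non-basis} of $M\in\MM_{n,r}$ is a dependent $r$-set. A \emph{basis of a set} $Z\subseteq E$ is a maximal independent subset of $Z$. Recall that $X$ is independent in $M$ if and only if $\overline X$ is spanning in the dual $M^*$.

\subsection{The Johnson graph}
The vertices of the Johnson graph $J(n,r)$ are the $r$-subsets of $E$, and two of them are adjacent if they share $r-1$ elements. A set of vertices is \emph{stable} if no two of its members are adjacent. Complementation is an isomorphism from $J(n,r)$ to $J(n,n-r)$.

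The next two lemmas are classical. They are due to Piff and Welsh~\cite{PW71} and to Graham and Sloane~\cite{GS80}, respectively, and we include their proofs for completeness.

\begin{lemma}\label{lem:stable}
If $0<r<n$, then $J(n,r)$ has at most $s_{n,r}$ stable sets.
\end{lemma}
\begin{proof}
Let $T$ be stable. We show that the family $\BB$ of $r$-sets not in $T$ is the set of bases of a sparse paving matroid. Every $(r-1)$-set lies in two adjacent $r$-sets, and hence in a member of $\BB$. In particular, $\BB\ne\emptyset$. Let $B,B'\in\BB$ and $e\in B\setminus B'$. The sets $B-e+f$ with $f\in B'\setminus B$ are pairwise adjacent, and if there is only one, it equals $B'$. So one of them is in $\BB$. Thus $\BB$ defines a matroid, which is paving because all $(r-1)$-sets are independent. The same argument, applied to the complements, shows that its dual is paving.
\end{proof}

\begin{lemma}\label{lem:lower}
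If $n\ge2$, then $\log s_n\ge N/n$.
\end{lemma}
\begin{proof}
Colour each vertex of $J(n,\lfloor n/2\rfloor)$ by the sum of its elements modulo $n$. Adjacent vertices get different colours, so there is a stable set with at least $N/n$ vertices. All its subsets are stable, and Lemma~\ref{lem:stable} applies.
\end{proof}

\subsection{The local structure of matroids}
We need two facts about dependent sets.

\begin{lemma}\label{lem:adjacent}
If $X$ and $Y$ are adjacent non-bases of $M$, then $X\cup Y$ is non-spanning in $M$, or $\overline X\cup\overline Y$ is non-spanning in $M^*$.
\end{lemma}
\begin{proof}
Let $r$ be the rank of $M$. By submodularity, $r_M(X\cup Y)+r_M(X\cap Y)\le2r-2$. So if $X\cup Y$ is spanning, then the $(r-1)$-set $X\cap Y$ is dependent, and its complement is non-spanning in $M^*$.
\end{proof}

\begin{lemma}\label{lem:bases}
Let $k>0$, and let $Z\subseteq H\subseteq E$. If $r_M(Z)\le|Z|-2$ and every circuit contained in $Z$ has at least $k$ elements, then $H$ has at least $k^2/2$ bases.
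\end{lemma}
\begin{proof}
Let $W$ consist of a basis $I$ of $Z$ and two further elements of $Z$. Delete from $W$ an element $u$ of a circuit in $W$, and then an element $v$ of a circuit in $W-u$. Neither deletion lowers the rank, so $W-u-v$ is a basis of $Z$. There are at least $k$ choices at each step, and each basis arises from at most two pairs $(u,v)$. Hence $Z$ has at least $k^2/2$ bases.

Now extend $I$ to a basis $B$ of $H$. The set $B\setminus I$ is disjoint from $Z$, and adding it to the bases of $Z$ gives distinct bases of $H$.
\end{proof}

\subsection{Binomial coefficients}
We use that $N\ge2^n/(n+1)$, and the standard inequality
\begin{equation}\label{eq:binom}
\sum_{0\le i\le k}\binom{a}{i}\le\left(\frac{\e a}{k}\right)^k
\end{equation}
for an integer $a$ and a real number $0<k\le a$.

\section{The number of matroids}

\subsection{The encoding}
Let $0<r<n$ and $M\in\MM_{n,r}$. Call a circuit \emph{short} if it has at most $n/4$ elements, and call a hyperplane \emph{rich} if it has at least $n^2/32$ bases. Write $\SC(M)$ for the set of short circuits of $M$, and $\RH(M)$ for the set of rich hyperplanes.

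Let $K(M)$ be the set of non-bases $X$ of $M$ such that $X$ contains no short circuit of $M$ and $\overline X$ contains no short circuit of $M^*$. Fix a set $T(M)$ that is inclusionwise maximal among the stable subsets of $K(M)$. The \emph{encoding} of $M$ is
$$\bigl(T(M),\ \SC(M),\ \RH(M),\ \SC(M^*),\ \RH(M^*)\bigr).$$

\subsection{Analysis of the encoding}
We first show how the lists pass dependence from a non-basis to its neighbours.

\begin{claim}\label{clm:transfer}
Let $M_1,M_2\in\MM_{n,r}$ have the same short circuits and the same rich hyperplanes. Let $X$ be a non-basis of $M_2$ that contains no short circuit, and let $Y$ be adjacent to $X$. If $X\cup Y$ is non-spanning in $M_1$, then $Y$ is a non-basis of $M_2$.
\end{claim}
\begin{proof}
Write $Z:=X\cup Y=X+y$. It suffices to show that $Z$ is non-spanning in $M_2$.

If $Z$ contains a short circuit, then this circuit contains $y$, and so $r_{M_2}(Z)=r_{M_2}(X)<r$.

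Otherwise, let $H$ be a hyperplane of $M_1$ that contains $Z$. Since $r_{M_1}(Z)\le r-1=|Z|-2$, Lemma~\ref{lem:bases} with $k=n/4$ shows that $H$ is rich. So $H$ is a hyperplane of $M_2$ as well.
\end{proof}

\begin{lemma}\label{lem:injective}
Distinct matroids in $\MM_{n,r}$ have distinct encodings.
\end{lemma}
\begin{proof}
Suppose that $M_1,M_2\in\MM_{n,r}$ have the same encoding, and put $T:=T(M_1)=T(M_2)$. By symmetry, it suffices to show that each non-basis $Y$ of $M_1$ is a non-basis of $M_2$.

If $Y\notin K(M_1)$, then $Y$ contains a member of $\SC(M_1)=\SC(M_2)$, or $\overline Y$ contains a member of $\SC(M_1^*)=\SC(M_2^*)$. In both cases $Y$ is a non-basis of $M_2$. The same conclusion holds if $Y\in T$, since $T\subseteq K(M_2)$.

So let $Y\in K(M_1)\setminus T$. By maximality of $T$, there is an $X\in T$ adjacent to $Y$, and $X$ lies in both $K(M_1)$ and $K(M_2)$. By Lemma~\ref{lem:adjacent}, $X\cup Y$ is non-spanning in $M_1$, or $\overline X\cup\overline Y$ is non-spanning in $M_1^*$. In the first case, apply Claim~\ref{clm:transfer} to $M_1,M_2,X,Y$. In the second case, apply it to $M_1^*,M_2^*,\overline X,\overline Y$. Either way, $Y$ is a non-basis of $M_2$.
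\end{proof}

\subsection{Bounding the number of matroids}

\begin{theorem}\label{thm:main}
For all sufficiently large $n$ and all $0\le r\le n$,
$$\log m_{n,r}\le\log s_{n,r}+200\,\frac{\log n}{n^2}\,N.$$
\end{theorem}
\begin{proof}
If $r\in\{0,n\}$, then $m_{n,r}=s_{n,r}=1$. Otherwise, by Lemma~\ref{lem:injective}, it suffices to count encodings. By Lemma~\ref{lem:stable}, there are at most $s_{n,r}$ possibilities for $T(M)$.

By~\eqref{eq:binom}, at most $(4\e)^{n/4}\le1.82^n$ subsets of $E$ have at most $n/4$ elements. So there are at most $2^{1.82^n}$ possibilities for $\SC(M)$.

A basis of a hyperplane is an $(r-1)$-set, and its closure is that hyperplane. There are at most $N$ sets of size $r-1$, so $M$ has at most $k:=32N/n^2$ rich hyperplanes. By~\eqref{eq:binom} and $N\ge 2^n/(n+1)$, the number of possibilities for $\RH(M)$ is at most
$$\left(\frac{\e\,2^n}{k}\right)^k\le\left(\frac{\e\,n^2(n+1)}{32}\right)^k\le n^{3k}.$$

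The same bounds apply to $\SC(M^*)$ and $\RH(M^*)$. Therefore
$$\log m_{n,r}\le\log s_{n,r}+2\cdot1.82^n+192\,\frac{\log n}{n^2}\,N,$$
and the theorem follows because $1.82^n=o(N/n^2)$.
\end{proof}

\begin{corollary}\label{cor:main}
For all sufficiently large $n$,
$$\log s_n\le\log m_n\le\left(1+\frac{200\log n}{n}\right)\log s_n.$$
In particular, $\lim_{n\to\infty}\log s_n/\log m_n=1$.
\end{corollary}
\begin{proof}
The first inequality is trivial. Exponentiating the bound of Theorem~\ref{thm:main} and summing over $r$ gives $\log m_n\le\log s_n+200N\log n/n^2$. By Lemma~\ref{lem:lower}, $N/n\le\log s_n$.
\end{proof}

\subsection{The rank of a typical matroid}
Theorem~\ref{thm:main} also recovers the application given in~\cite{PvdP15}. For this application only, we quote the bound
\begin{equation}\label{eq:quoted}
\log s_{n,r}\le\frac2n\binom nr+O\left(\frac{\log^2n}{n^2}N\right)\qquad\text{uniformly in }r,
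\end{equation}
which comes from the count of stable sets in~\cite{BPvdP15} (see also~\cite[Section~2]{PvdP18}).

\begin{corollary}[\cite{PvdP15}]
If $\beta>\sqrt{(\ln2)/2}$, then the fraction of matroids on $E$ whose rank $r$ satisfies $|r-n/2|<\beta\sqrt n$ tends to $1$ as $n\to\infty$.
\end{corollary}
\begin{proof}
By Stirling's formula, $\binom nr\le(\e^{-2\beta^2}+o(1))N$ whenever $|r-n/2|\ge\beta\sqrt n$. By Theorem~\ref{thm:main} and~\eqref{eq:quoted}, the number of matroids with such a rank has logarithm at most $(2\e^{-2\beta^2}+o(1))N/n$. But $2\e^{-2\beta^2}<1$, while $\log m_n\ge N/n$.
\end{proof}

\section{Some remaining problems}

\subsection{The error term}
The error in Theorem~\ref{thm:main} comes almost entirely from the rich hyperplanes, on each of which we spend $O(\log n)$ bits. We count these lists without regard to the stable set that accompanies them. Can the interaction between the two be used to prove that $\log m_n-\log s_n=O(N/n^2)$?

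\subsection{Comparing $s_n$ and $m_n$}
Our argument does not approach~\eqref{eq:conj}. That conjecture implies that almost no paving matroid has a hyperplane with more elements than the rank of the matroid. Aliabadi~\cite{Ali26} recently showed that there are $s_n^{1-o(1)}$ paving matroids that do have such a hyperplane, so they cannot be ruled out by estimates at the precision of~\eqref{eq:main}.

\end{document}
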